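\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{prob}{Open problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Bmin}{B_{\min}}
\newcommand{\cone}{\mathcal O}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks

\title{The branching times of sub-Riemannian geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the sets of times at which a sub-Riemannian minimizing geodesic can branch: they are exactly the Suslin subsets of the open time interval. All of them occur along a family of parallel segments, normal and of constant corank, in a single polynomial equiregular structure of step three. The step cannot be lowered. The simplest instance of the mechanism is a rank-two structure on $\R^5$ in which a line branches at every time. As a consequence, so does every horizontal line in the free Carnot group of rank two and step nine.
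\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Two geodesics of a metric space branch when they share an initial arc and separate afterwards. This cannot happen in Riemannian geometry, and its absence is a common hypothesis in optimal transport and in the theory of synthetic curvature bounds. Mietton and Rizzi \cite{MR} discovered that it does happen in sub-Riemannian geometry. They proved that a normal geodesic $\gamma$ branches into another normal one precisely at the jumps of the corank of $\gamma|_{[0,t]}$, and that these jumps can be prescribed. Thus the possible sets of times of \emph{normal} branching are the finite sets, and only the empty set occurs in real-analytic structures.

Branching into abnormal geodesics has been observed only recently. Rossi, Schiavoni Piazza and Socionovo \cite{RSS} found two strictly abnormal geodesics that branch in a polynomial structure, and lifted them to a Carnot group. Cavallucci, Le Donne and Nicolussi Golo \cite{CLN} describe one-parameter families of Carnot geodesics separating at one time. Rizzi, Sigalotti and Tedesco \cite{RST} extended the corank criterion to regular abnormal geodesics in rank two. They also constructed geodesics with countably many branching times accumulating at a point. To our knowledge, no geodesic with a dense or an uncountable set of branching times appears in the literature.

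In this paper we drop all assumptions on the type of the geodesics, and we find all the possible sets of branching times. For a minimizing geodesic $\gamma:[0,1]\to M$, let $B(\gamma)$ be the set of times at which some geodesic branches from $\gamma$. Let $\Bmin(\gamma)$ be the subset of those for which the branch can be taken minimizing on the whole of $[0,1]$ (cf.\ Definition~\ref{d:branch}). Recall that a subset of $\R$ is \emph{Suslin} if it is empty or a continuous image of $\N^\N$. These are the analytic sets of descriptive set theory.

\begin{theorem}\label{t:main}
\leavevmode
\begin{enumerate}
\item[(i)] For every minimizing geodesic $\gamma$ of a sub-Riemannian manifold, the sets $B(\gamma)$ and $\Bmin(\gamma)$ are Suslin.
\item[(ii)] There is a complete equiregular structure of step three on a Euclidean space, with a polynomial orthonormal frame, and a family $(\gamma_c)_{c\in\R}$ of parallel segments, with the following properties. Each $\gamma_c$ is a normal minimizing geodesic, of corank one on every subinterval. For every Suslin set $B\subset(0,1)$ there is $c\in\R$ such that
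\[
B(\gamma_c)=\Bmin(\gamma_c)=B.
\]
\item[(iii)] In step at most two, $\Bmin(\gamma)$ is always finite and $B(\gamma)$ is always nowhere dense.
\end{enumerate}
\end{theorem}

For instance, a geodesic can branch at all times, exactly at the rational times, exactly at the irrational ones, or on a set which is not Borel. All this takes place in a real-analytic structure and without any jump of the corank.

\subsection{Branching and singular differential equations}\label{s:example}
The mechanism is already visible on $\R^5$, with coordinates $(x,u,v_0,v_1,z)$ and orthonormal frame
\begin{equation}\label{eq:example}
\partial_u,\qquad X=\partial_x+u\,\partial_{v_0}+21v_0\,\partial_{v_1}+(v_1u-20v_0^2)^2\,\partial_z .
\end{equation}
On a horizontal curve parametrized by $x$, the coordinate $z$ is constant if and only if $y=v_1$ solves
\[
21\,yy''=20\,(y')^2 .
\]
This equation is singular along its zero solution, and the solutions $y=\alpha(x-\tau)_+^{21}$ leave it at an arbitrary time $\tau$. A competitor that violates the equation has to move backwards in $x$ in order to restore $z$. For small $\alpha>0$, we will show that this costs more length than can be gained.

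To select the times $\tau$, we use a larger singular system. After blowing up its zero solution, it becomes a differential equation of our choice, and the branching times become the limits of a monotone coordinate along the orbits. We then build one equation, depending on a real parameter, for which these limits form any given Suslin set.

Squared constraints, and the estimate on the cost of moving backwards, come from Liu and Sussmann \cite{LS}; see also \cite{CJM,RSS}. Squared differential constraints are combined with approximate calibrations in \cite{CLN}, and Lemma~\ref{l:calibration} below is a variant of the minimality criterion given there. The idea of storing data in the digits of a parameter is borrowed from the universal differential equations of Boshernitzan \cite{Bos} and Bournez--Pouly \cite{BP}. Those works produce one solution with a prescribed behaviour, whereas we have to control all the solutions.

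\subsection{Carnot groups and rank two}
Lifting \eqref{eq:example}, we obtain a Carnot group of rank two in which all horizontal lines branch at all times (Theorem~\ref{t:example}). Lifting may create new branches, so it does not allow us to prescribe the branching set exactly. Moreover, the structure in Theorem~\ref{t:main}(ii) has very large rank. We leave the following question open.

\begin{prob}
Does every Suslin subset of $(0,1)$ occur as a branching set in a Carnot group? In a structure of rank two?
\end{prob}

\subsection*{Structure of the paper}
Section~\ref{s:sr} collects the known results that we use. Parts (i) and (iii) of Theorem~\ref{t:main} are proved in Section~\ref{s:times}. Section~\ref{s:min} contains the minimality result and its application to \eqref{eq:example}. In Section~\ref{s:ode} we turn differential equations into sub-Riemannian structures, and in Section~\ref{s:prescribed} we construct the equation that proves part (ii).

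\section{Sub-Riemannian geometry}\label{s:sr}

We refer to \cite{ABB} for the material of this section. Let $X_1,\dots,X_m$ be a bracket-generating family of smooth vector fields on a connected manifold $M$. The structure has \emph{step at most $s$} if the brackets of length at most $s$ span all tangent spaces. It is \emph{equiregular} if, for each $j$, the span of the brackets of length at most $j$ has constant dimension.

An absolutely continuous curve is \emph{horizontal} if $\dot\gamma=\sum_i\alpha_iX_i(\gamma)$ for some control $\alpha\in L^2$. Its speed is the norm $|\alpha|$ of its pointwise minimal control. This defines its length, and the distance $d_{SR}$. A \emph{minimizing geodesic} is a non-constant curve of constant speed whose length is the distance between its endpoints. A \emph{geodesic} is a curve which is a minimizing geodesic in a neighbourhood of each time. The horizontal gradient of a function is $\nabla_H\varphi=\sum_i(X_i\varphi)X_i$.

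For $p\in T^*M$ set $h_i(p)=\langle p,X_i\rangle$. By the Pontryagin maximum principle, a minimizing geodesic with minimal control $\alpha$ has a Lipschitz lift $p(t)$ solving $\dot p=\sum_i\alpha_i\vec h_i(p)$, and of one of two types:
\begin{itemize}
\item[(N)] \emph{normal}: $h_i(p(t))=\alpha_i(t)$ for all $i$;
\item[(A)] \emph{abnormal}: $h_i(p(t))=0$ for all $i$, and $p(t)\neq0$.
\end{itemize}
The abnormal lifts of a curve, together with zero, form a vector space whose dimension is the \emph{corank}. The normal lifts, if there are any, form an affine space over it. Normal lifts are integral curves of the Hamiltonian vector field of $\frac12\sum_ih_i^2$. In particular, they are real-analytic when the $X_i$ are.

We will use three further results.
\begin{itemize}
\item[(R1)] In step at most two, every minimizing geodesic is normal \cite[Chapter~12]{ABB}.
\item[(R2)] A minimizing geodesic has no corners, that is, no interior time at which the two one-sided derivatives exist and are linearly independent \cite{HL}.
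\item[(R3)] Given a normal geodesic $\gamma:[0,1]\to M$, there are only finitely many $\tau\in(0,1)$ such that some normal geodesic on $[0,1]$ agrees with $\gamma$ on $[0,\tau]$ and on no larger interval \cite{MR}.
\end{itemize}

\section{Branching times}\label{s:times}

\begin{definition}\label{d:branch}
Let $\gamma:[0,1]\to M$ be a minimizing geodesic. A time $\tau\in(0,1)$ belongs to $B(\gamma)$ if, for some $\varepsilon>0$, there is a geodesic $\eta:[0,\tau+\varepsilon]\to M$ which agrees with $\gamma$ on $[0,\tau]$ and on no larger interval. It belongs to $\Bmin(\gamma)$ if $\eta$ can be chosen to be a minimizing geodesic defined on $[0,1]$.
\end{definition}

The class of Suslin sets contains the Borel sets strictly, and is stable under countable unions and intersections. It also contains the range of every Borel function on a Polish space. See \cite[Section~14]{Kec}.

\begin{proof}[Proof of Theorem~\ref{t:main}\textup{(i)}]
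Let $\ell$ be the speed of $\gamma$. For rationals $0\le a<b\le1$, let $\mathcal G_{a,b}$ be the set of curves $\eta:[a,b]\to M$ such that $\eta(a)=\gamma(a)$ and $d_{SR}(\eta(s),\eta(t))=\ell|s-t|$ for all $s,t$. It is closed in the Polish space $C([a,b],M)$. The function
\[
T_{a,b}(\eta)=\max\{t\in[a,b]\mid \eta=\gamma\text{ on }[a,t]\}
\]
is upper semicontinuous on $\mathcal G_{a,b}$. Hence $B_{a,b}=T_{a,b}(\mathcal G_{a,b})\cap(a,b)$ is Suslin. If $T_{a,b}(\eta)>a$, the concatenation of $\gamma|_{[0,a]}$ and $\eta$ is a geodesic. Therefore $B(\gamma)=\bigcup_{a,b}B_{a,b}$, while $\Bmin(\gamma)=B_{0,1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}\textup{(iii)}]
The set $\Bmin(\gamma)$ is finite by (R1) and (R3). Inside any given open interval, choose a non-trivial compact interval $J$ on which the corank of $\gamma$ is maximal. The restriction of normal lifts from $J$ to a non-trivial subinterval is injective, and hence bijective by maximality. Suppose that a geodesic $\eta$ agrees with $\gamma$ up to an interior time $\tau$ of $J$. By (R1), it has a normal lift on a small interval $[\tau-\varepsilon,\tau+\varepsilon]$. On $[\tau-\varepsilon,\tau]$ this lift agrees with a normal lift of $\gamma|_J$. Both solve the same Hamiltonian equation, so $\eta=\gamma$ near $\tau$. Thus $B(\gamma)$ does not meet the interior of $J$.
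\end{proof}

\section{An example of geodesic branching at all times}\label{s:min}

We prove minimality in a class of structures containing both \eqref{eq:example} and the one needed for Theorem~\ref{t:main}. Fix $n\ge1$, $k\ge 0$ and $I\subset\{0,\dots,n\}$, and consider coordinates
\[
(x,u,v,\hat u,\hat v,z)\in\R\times\R^I\times\R^{1+n}\times\R^k\times\R^k\times\R .
\]
The orthonormal frame consists of the fields $\partial_{u_i}$, $\partial_{\hat u_j}$ and
\begin{equation}\label{eq:frame}
X=\partial_x+Y(u,v)\cdot\partial_v+\hat u\cdot\partial_{\hat v}+|F|^2\partial_z .
\end{equation}
Here $Y_i=u_i$ for $i\in I$, the other components $Y_i$ are linear forms in $v$, and $F$ is a smooth vector-valued function independent of $z$. The length of a horizontal curve is the Euclidean length of its projection $(x,u,\hat u)$. By Gronwall's lemma, the curves of length at most $\ell$ issuing from a given point stay in a compact set. In particular the structure is complete whenever it is bracket-generating.

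The first lemma says that a calibration may have an error of order $|F|^{2/3}$.

\begin{lemma}\label{l:calibration}
Let $q_0$ be a point at which $u$ and $F$ vanish. There is $\kappa>0$ with the following property. Let $\varphi$ be a $C^1$ function such that
\begin{equation}\label{eq:calibration}
|\nabla_H\varphi-X|\le\tfrac14,\qquad|\nabla_H\varphi|\le1+\kappa|F|^{2/3}\qquad\text{on }\{|u|\le2\}.
\end{equation}
If a horizontal curve of length $\ell\le2$ joins $q_0$ to a point $q_1$ with $z(q_1)=z(q_0)$, then $\varphi(q_1)-\varphi(q_0)\le\ell$.
\end{lemma}

\begin{proof}
Parametrize the curve by arc length and let $f$ be the value of $|F|$ along it. Then $f(0)=0$ and $f$ is $L$-Lipschitz, with $L>0$ independent of the curve. Let $m=\max f$, and let $b$ be the measure of $\{\dot x<1/2\}$. Since $\dot x\ge-1$,
\[
0=\int_0^\ell f^2\dot x\ge\frac12\int_0^\ell f^2-\frac32\,bm^2 .
\]
On the other hand $\int f^2\ge m^3/(3L)$, by the Lipschitz bound. Hence $m\le9Lb$ and $\int f^2\le243L^2b^3$. H\"older's inequality gives $\int f^{2/3}\le10L^{2/3}b$.

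The derivative of $\varphi$ along the curve is at most $3/4$ on $\{\dot x<1/2\}$, and at most $1+\kappa f^{2/3}$ elsewhere. Therefore
\[
\varphi(q_1)-\varphi(q_0)\le\ell-\frac b4+10\kappa L^{2/3}b,
\]
and we take $\kappa=1/(40L^{2/3})$.
\end{proof}

We now describe the branches. When $v_0\ne0$, write
\[
v=\rho\,(1,\zeta),\qquad\zeta\in\R^n,\qquad r=\zeta_1,
\]
so that $v_0=\rho$ and $v_1=\rho r$. Let $\cone\subset\R^{1+n}$ be the cone $\{\rho>0,\ r>0\}$. Let $Z$ be a smooth vector field on $\R^n$, and $\lambda>0$ a constant, such that:
\begin{itemize}
\item[(H1)] $\|DZ\|\le\lambda$; $Zr=rg$ for a smooth function $g$ with $|g|\le\lambda$; and all large balls centred at the origin are invariant under the forward flow of $Z$.
\end{itemize}
On $\cone$ define the vector field
\[
U=r^{-1}(\Lambda\rho\,\partial_\rho-Z),\qquad\Lambda=20\lambda .
\]
Let $U_i(v)$ be its components in the coordinates $v$, and set $\Delta=(u_i-U_i(v))_{i\in I}$. We make two more assumptions.
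\begin{itemize}
\item[(H2)] $Y_i=U_i$ on $\cone$ for $i\notin I$.
\item[(H3)] There are $\beta\in C_c^\infty(\R^n,[0,1])$ and $c_0>0$ such that, at points with $v\in\cone$,
\[
|F|\ge c_0\,\rho r|\Delta|\quad\text{if }\zeta\in\supp\beta,\qquad\quad|F|\ge c_0\,\rho^2\quad\text{if }Z\beta(\zeta)<0 .
\]
\end{itemize}
The choice of $\Lambda$ ensures that
\begin{equation}\label{eq:monotone}
U(\rho r^{-20})=(\Lambda+20g)\,\rho r^{-21}\ge0 .
\end{equation}

\begin{proposition}\label{p:minimal}
Assume \textup{(H1)--(H3)}. Let $\gamma$ be a segment parallel to the $x$-axis, parametrized by $x\in[0,1]$, on which $u,v,\hat u$ and $F$ vanish. There is $\delta>0$ with the following property. Let $\eta$ be a horizontal curve parametrized by $x\in[0,1]$, equal to $\gamma$ up to a time $\tau\in(0,1)$, and such that for $x>\tau$
\begin{equation}\label{eq:admissible}
F=0,\quad\hat u=0,\quad v\in\cone,\quad\Delta=0,\quad\beta(\zeta)=1,\quad\rho\le\delta r^{20}.
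\end{equation}
Then $\eta$ is length-minimizing, and $\tau\in\Bmin(\gamma)$.
\end{proposition}

\begin{proof}
We construct a function $\varphi=x+\psi(u,v)$ which satisfies \eqref{eq:calibration} and measures length along $\eta$. In all estimates $\zeta$ ranges in a fixed invariant ball containing $\supp\beta$, so that $r$ is bounded above. The constants $C$ do not depend on $\delta\in(0,1]$. The symbol $\nabla$ denotes the Euclidean gradient in $v$; note that $|\nabla f|\le C\rho^{-1}(|\rho\partial_\rho f|+|\partial_\zeta f|)$.

\smallskip
\emph{Step 1: the excess of length.} Define on $\cone$
\[
A=(U\cdot\nabla U_i)_{i\in I},\qquad N=\sqrt{1+|A|^2},\qquad W=A/N .
\]
Along $\eta$, for $x>\tau$, we have $dv/dx=U$ and $du/dx=A$, so the speed is $N$. Each $U_i$ is the product of $\rho r^{-1}$ and a smooth function of $\zeta\in\R^n$. As $Zr=rg$, each $A_i$ is the product of $\rho r^{-2}$ and such a function. Hence
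\begin{equation}\label{eq:bounds}
|U|\le C\rho r^{-1},\quad|\nabla U|\le Cr^{-2},\quad|W|\le|A|\le C\rho r^{-2},\quad|\nabla W|\le Cr^{-3}.
\end{equation}
Since $0\le N-1\le|A|^2$ and $|dN|\le|A||dA|$, the function $E=r(N-1)$ satisfies
\[
|E|+|\rho\partial_\rho E|+|\partial_\zeta E|\le C\rho^2r^{-4}.
\]
Set
\[
S(\rho,\zeta)=\int_0^\infty E\big(\rho e^{-\Lambda s},e^{sZ}\zeta\big)\,ds .
\]
By (H1), $r(e^{sZ}\zeta)\ge e^{-\lambda s}r(\zeta)$ and $\|De^{sZ}\|\le e^{\lambda s}$. As $2\Lambda>5\lambda$, we can differentiate once under the integral sign. Thus $S$ is of class $C^1$ on $\cone$, and
\begin{equation}\label{eq:S}
0\le S\le C\rho^2r^{-4},\qquad|\nabla S|\le C\rho r^{-4},\qquad U\cdot\nabla S=N-1 .
\end{equation}

\smallskip
\emph{Step 2: the function $\psi$.} Let $\chi_0$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
\[
\chi=\beta(\zeta)\,\chi_0\big(\delta^{-1}\rho r^{-20}\big).
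\]
On the support of $\chi$ we have $\rho\le2\delta r^{20}$. Moreover, using \eqref{eq:monotone} for the second inequality,
\begin{equation}\label{eq:chi}
|\nabla\chi|\le C(\rho r)^{-1},\qquad U\cdot\nabla\chi\le r^{-1}\max(0,-Z\beta).
\end{equation}
With $\vartheta_i=\Delta_i/\rho$, define
\[
\psi=\chi\,(S+T),\qquad T=\sum_{i\in I}\rho W_i\arctan\vartheta_i ,
\]
and let $\psi=0$ for $v\notin\cone$. We compute
\[
\partial_{u_i}T=\frac{W_i}{1+\vartheta_i^2},\qquad
\nabla T=\sum_{i\in I}\Big(\nabla(\rho W_i)\arctan\vartheta_i-W_i\,\frac{\nabla U_i+\vartheta_i\nabla\rho}{1+\vartheta_i^2}\Big).
\]
By \eqref{eq:bounds}--\eqref{eq:chi}, $\nabla\psi$ is a finite sum of terms, each of which is a function of $v$ bounded by $C\rho r^{-5}$ times a fixed bounded Lipschitz function of $\vartheta$. Writing $u^*=(U_i(v))_{i\in I}$, we deduce
\begin{equation}\label{eq:psi}
|\partial_u\psi|\le\chi|W|,\qquad|\nabla\psi|\le C\rho r^{-5},\qquad|\nabla\psi(u,v)-\nabla\psi(u^*,v)|\le Cr^{-5}|\Delta| .
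\end{equation}
The closure of $\{\chi\ne0\}$ meets $\partial\cone$ at most at $v=0$. On this set $r^{-20}\le2/\rho$, so that $\psi=O(\rho^{9/5})$ and $d\psi=O(\rho^{3/4})$, uniformly in $u$. Hence $\psi$ is of class $C^1$ everywhere, and $d\psi=0$ for $v\notin\cone$.

\smallskip
\emph{Step 3: the gradient bounds.} It suffices to check \eqref{eq:calibration} when $|u|\le2$ and $v\in\cone\cap\supp\chi$. There $Y$ and $\Delta$ are bounded, and \eqref{eq:psi} gives $|\nabla_H\psi|\le C\delta$. For small $\delta$ this proves the first inequality of \eqref{eq:calibration}, and in particular $X\varphi>0$.

At $u=u^*$ we have $Y=U$, $T=0$ and $U\cdot\nabla T=-W\cdot A$. Since $N-W\cdot A=1/N$,
\[
X\psi(u^*,v)=\chi\,(1/N-1)+S\,U\cdot\nabla\chi .
\]
By \eqref{eq:chi}, the last term is nonpositive unless $Z\beta<0$. In that case, by (H3), it is at most
\[
C\rho^2r^{-5}\le C\delta^{2/3}\rho^{4/3}\le C\delta^{2/3}|F|^{2/3}.
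\]
For general $u$ we have $|Y-U|=|\Delta|$, by (H2). Thus \eqref{eq:psi} and (H3) yield
\begin{align*}
|X\psi(u,v)-X\psi(u^*,v)|&\le|\Delta|\,|\nabla\psi(u,v)|+|U|\,|\nabla\psi(u,v)-\nabla\psi(u^*,v)|\\
&\le C\rho r^{-6}|\Delta|=C\,(\rho r|\Delta|)^{2/3}\,(\rho r^{-20}|\Delta|)^{1/3}\le C\delta^{1/3}|F|^{2/3}.
\end{align*}
Altogether,
\[
0<X\varphi\le1-\chi+\chi/N+C\delta^{1/3}|F|^{2/3},\qquad|\partial_u\varphi|\le\chi|W|,\qquad\partial_{\hat u}\varphi=0 .
\]
The vector $(1-\chi+\chi/N,\chi W)$ is a convex combination of the unit vectors $(1,0)$ and $(1/N,W)$. Therefore $|\nabla_H\varphi|\le1+C\delta^{1/3}|F|^{2/3}$, and \eqref{eq:calibration} holds for small $\delta$, with the constant $\kappa$ associated with $q_0=\gamma(0)$.

\smallskip
\emph{Step 4: conclusion.} Along $\eta$ we have $\varphi=x$ for $x\le\tau$ and $\varphi=x+S$ for $x>\tau$. By \eqref{eq:S}, the increment of $\varphi$ is the length of $\eta$. This length is at most $2$ for small $\delta$, because $|A|\le C\delta$. Since $z$ is constant along $\eta$, Lemma~\ref{l:calibration} shows that no curve with the same endpoints is shorter. The arc-length parametrization of $\eta$, restricted to $[0,1]$, is a minimizing geodesic which agrees with $\gamma$ up to $\tau$ and is disjoint from it afterwards. The segment $\gamma$ is itself minimizing, because $x$ is $1$-Lipschitz.
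\end{proof}

\begin{theorem}\label{t:example}
The frame \eqref{eq:example} is bracket-generating, and $\gamma(t)=(t,0,0,0,0)$ satisfies $\Bmin(\gamma)=(0,1)$. The same equality holds for every horizontal straight segment in the free Carnot group of rank two and step nine.
\end{theorem}

\begin{proof}
Modulo $\partial_z$, we have $[\partial_u,X]=\partial_{v_0}$ and $[[\partial_u,X],X]=21\partial_{v_1}$. Bracketing $[\partial_u,[\partial_u,X]]=2v_1^2\partial_z$ twice with $[[\partial_u,X],X]$ gives a non-zero constant multiple of $\partial_z$. So the frame is bracket-generating.

Take $n=1$, $k=0$, $I=\{0\}$, $Z=-r\partial_r$ and $\lambda=1$. Then $U_0=20\rho/r$, $U_1=21v_0$ and $F=v_1u-20v_0^2=\rho r\Delta$. Choose $\beta$ equal to $1$ on $[0,1]$ and nonincreasing on $(0,\infty)$, so that $Z\beta\ge0$ for $r>0$. Then (H1)--(H3) hold. For every $\tau\in(0,1)$ and $0<\alpha\le\delta$, Proposition~\ref{p:minimal} applies to the curve
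\[
u=20\alpha(x-\tau)_+^{19},\qquad v_0=\alpha(x-\tau)_+^{20},\qquad v_1=\alpha(x-\tau)_+^{21},\qquad z=0 .
\]

We pass to the group by the standard lifting argument, also used in \cite{RSS,CLN}. The two fields in \eqref{eq:example} are homogeneous of degree $-1$ for the weights $(1,1,2,3,9)$. They generate a nilpotent Lie algebra of complete vector fields, of step at most nine. Hence the free Carnot group acts on $\R^5$, and the orbit map of the origin sends each horizontal curve to one with the same control. It follows that the controls of $\gamma$ and of its branches define minimizing geodesics of the group, which branch at the same times. Left translations, rotations and dilations carry the lift of $\gamma$ to any horizontal straight segment.
\end{proof}

\section{From differential equations to branching geodesics}\label{s:ode}

Let $V$ be a rational vector field on $\R^d$, with nowhere vanishing denominators, such that the first two coordinates satisfy
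\begin{equation}\label{eq:V}
Vy_1<0,\qquad Vy_2=0 .
\end{equation}
For $c\in\R$, let $L_c$ be the set of $\tau\in(0,1)$ for which there is a maximal integral curve of $V$ in $\{y_2=c\}$ along which $y_1$ decreases to $\tau$. Let $L_c^1\subset L_c$ be the set of those $\tau$ for which this curve can be chosen to meet $\{y_1=1\}$.

\begin{theorem}\label{t:realization}
For every such $V$ there is a complete equiregular structure of step three, with a polynomial orthonormal frame, and a family of parallel segments $\gamma_c$, such that
\[
L_c^1\subset\Bmin(\gamma_c)\subset B(\gamma_c)\subset L_c\qquad\text{for all }c\in\R .
\]
Each $\gamma_c$ is a normal minimizing geodesic, of corank one on every subinterval.
\end{theorem}

\begin{proof}
\emph{Step 1: reduction to a quadratic equation on a compact set.} The sets $L_c$ and $L_c^1$ do not change if $V$ is multiplied by a positive smooth function. So we may assume that $V$ is polynomial. Put $h=-Vy_1>0$. The map
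\[
y\mapsto\xi=(\xi_0,\dots,\xi_d)=\frac{(1,y)}{1+|y|^2}
\]
identifies $\R^d$ with $\Sigma\setminus\{0\}$, where $\Sigma$ is the sphere $\{|\xi|^2=\xi_0\}$. Its inverse is $y_i=\xi_i/\xi_0$. Every polynomial in $y$, and every function $V\xi_i$, is a polynomial in $\xi$ and $1/\xi_0$. Thus, for a large integer $\mu$,
\[
\widetilde V=\xi_0^\mu hV,\qquad R=\xi_0^\mu h^2,\qquad G=\mu\,\xi_0^{\mu-1}h\,V\xi_0+2\xi_0^\mu\,Vh
\]
are the restrictions of a polynomial vector field and of two polynomials on $\R^{1+d}$, all vanishing at $\xi=0$. On $\Sigma\setminus\{0\}$ they satisfy
\[
\widetilde Vy_1=-R<0,\qquad\widetilde VR=RG .
\]
The field $\widetilde V$ is complete on $\Sigma\setminus\{0\}$, and has the same oriented orbits as $V$.

Let $m\ge1$ bound the degrees of $\widetilde V$, $R$ and $G$, and set
\[
\zeta(\xi)=\big(R(\xi),(\xi^\alpha)_{1\le|\alpha|\le m}\big)\in\R^n,\qquad K=\zeta(\Sigma).
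\]
A polynomial of degree at most $m$ in $\xi$ is an affine function of $\zeta(\xi)$, and one of degree at most $2m$ is a polynomial of degree at most two in $\zeta(\xi)$. So the push-forward of $\widetilde V$ to $K$ extends to a vector field $Z_0$ on $\R^n$ of degree at most two, such that $Z_0r$ is the product of $r=\zeta_1$ and an affine function.

The coordinates of $v=\rho(1,\zeta)$ are $v_0=\rho$, $v_1=\rho r$, and those corresponding to $\rho\xi^\alpha$. We denote the latter by $v^\alpha$, with $v^0=v_0$. Let $e_0,\dots,e_d$ be the unit multi-indices, and write $R=\sum_\alpha R_\alpha\xi^\alpha$. Let $Q_1(v)$ be the list of the quadratic forms
\[
v^0v^{\alpha+e_i}-v^\alpha v^{e_i},\qquad\sum_{j=0}^d(v^{\alpha+e_j})^2-v^\alpha v^{\alpha+e_0},\qquad\Big(v_1-\sum_{|\alpha'|\le m}R_{\alpha'}v^{\alpha'}\Big)^2,
\]
where $|\alpha|<m$ and $0\le i\le d$. Then
\begin{equation}\label{eq:cone}
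\{Q_1=0\}=\{\rho\,(1,\zeta)\mid\rho\in\R,\ \zeta\in K\}.
\end{equation}
Indeed, all these forms vanish on the right-hand side. Conversely, suppose $Q_1(v)=0$. If $v^0\ne0$, the first family gives $v^\alpha=v^0\xi^\alpha$ for some $\xi$, the second gives $\xi\in\Sigma$, and the last form gives $v_1=v^0R(\xi)$. If $v^0=0$, the second family gives $v^\alpha=0$ by induction on $|\alpha|$, and then $v_1=0$.

Choose $\beta\in C_c^\infty(\R^n,[0,1])$ equal to $1$ near $K$. Let $Z$ be the product of $Z_0$ and a compactly supported smooth function equal to $1$ near $\supp\beta$. Then (H1) holds for some $\lambda$. With $\Lambda=20\lambda$, the formula
\[
Q_2(v)=\rho^2\big(\Lambda\,(1,\zeta)-(0,Z_0(\zeta))\big)
\]
defines a homogeneous quadratic map of $\R^{1+n}$. For $v\in\cone$ with $\zeta\in\supp\beta$, it equals $v_1U(v)$.

\smallskip
\emph{Step 2: the structure.} In \eqref{eq:frame} take $I=\{0,\dots,n\}$, $\hat u=(a,w)$, $\hat v=(c,b)$, and $F=\sqrt{1+w+w^2}\,F_0$, where
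\[
F_0=\big(Q_1(v),\ \ v_1u-Q_2(v),\ \ v^{e_1}-xv^{e_0},\ \ v^{e_2}-cv^{e_0},\ \ a\big).
\]
Thus
\[
X=\partial_x+u\cdot\partial_v+a\,\partial_c+w\,\partial_b+P\,\partial_z,\qquad P=(1+w+w^2)\,|F_0|^2 .
\]
The factor depending on $w$ will force all branches to lie in $\{F_0=0\}$.

Write $\mathbf u=(u,a,w)$ and $\mathbf v=(v,c,b)$. We have
\[
[\partial_{\mathbf u_j},X]=\partial_{\mathbf v_j}+(\partial_{\mathbf u_j}P)\,\partial_z,\qquad[\partial_a,[\partial_a,X]]=2(1+w+w^2)\,\partial_z .
\]
So the structure is equiregular of step three, and it is complete. Hypothesis (H2) is empty. Hypothesis (H3) holds because $v_1u-Q_2(v)=\rho r\Delta$ when $\zeta\in\supp\beta$, and because $Q_1(1,\zeta)$ does not vanish on the compact set $\supp d\beta$, by \eqref{eq:cone}.

Let $\gamma_c$ be the segment on which $x=t\in[0,1]$, the coordinate $c$ has the given value, and all other coordinates vanish. It is minimizing. A lift $p$ of any horizontal curve satisfies
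\begin{equation}\label{eq:adjoint}
\dot p_{\mathbf u}=-\dot x\,(p_{\mathbf v}+p_z\partial_{\mathbf u}P),\qquad\dot p_{\mathbf v}=-\dot x\,p_z\partial_{\mathbf v}P,\qquad\dot p_x=-\dot x\,p_z\partial_xP,\qquad\dot p_z=0 .
\end{equation}
Along $\gamma_c$ we have $P=0$ and $dP=0$. Both (N) and (A) require $p_{\mathbf u}=0$, whence $p_{\mathbf v}=0$. So, on every subinterval, the normal lifts of $\gamma_c$ are $dx+p_z\,dz$ and the abnormal ones are $p_z\,dz$, with $p_z$ constant. The corank is therefore one.

\smallskip
\emph{Step 3: $L_c^1\subset\Bmin(\gamma_c)$.} Let $\xi(s)$, $s\ge0$, be an integral curve of $\widetilde V$ on which $y_2=c$ and $y_1$ decreases from $1$ to $\tau\in(0,1)$. For $\rho_0>0$ set
\[
x=y_1(s),\qquad v=\rho_0e^{-\Lambda s}\big(1,\zeta(\xi(s))\big),\qquad u=U(v),\qquad a=w=b=z=0,
\]
and keep the coordinate $c$ constant. Since $dx/ds=-r$, we have $dv/dx=u$. Also $F=0$, so the curve is horizontal. By \eqref{eq:monotone}, $\rho r^{-20}$ is largest at $s=0$, and so \eqref{eq:admissible} holds if $\rho_0$ is small. By \eqref{eq:bounds}, $du/dx$ is bounded and $(u,v)\to0$ as $x\downarrow\tau$. The curve thus attaches to $\gamma_c|_{[0,\tau]}$, and Proposition~\ref{p:minimal} gives $\tau\in\Bmin(\gamma_c)$.

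\smallskip
\emph{Step 4: every branch starts inside $\{F_0=0\}$.} Let a geodesic $\eta$ branch from $\gamma_c$ at $\tau$. It has unit speed, and it is minimizing on $[\tau-\varepsilon,\tau+\varepsilon]$ for some $0<\varepsilon<1/2$. We work on this interval, where $|w|<1/2$. A normal lift of $\eta$ would agree before $\tau$ with a normal lift of the whole of $\gamma_c$, forcing $\eta=\gamma_c$. So $\eta$ has an abnormal lift $p$, equal to $p_z\,dz$ before $\tau$, with $p_z\ne0$.

Since $P$ is independent of $b$, we have $p_b\equiv0$. Since also $p_w\equiv0$, equation \eqref{eq:adjoint} gives
\[
\dot x\,(1+2w)\,|F_0|^2=0\qquad\text{almost everywhere.}
\]
Suppose that $\{P\circ\eta>0\}$ is not empty, and consider one of its components. There $\dot x=0$, so that $x,\mathbf v,z,p_x,p_{\mathbf v}$ are constant. By minimality, $\mathbf u$ is an affine function of time. The condition
\[
0=\langle p,X\rangle=p_x+\mathbf u\cdot p_{\mathbf v}+Pp_z
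\]
shows that $P\circ\eta$ is affine too. At the left endpoint of the component $P$ vanishes, and so does $dP$, because $P\ge0$. Thus $P\circ\eta=0$ on the component, a contradiction. We conclude that $F_0=0$ along $\eta$. In particular $a=z=0$ and $c$ is constant.

\smallskip
\emph{Step 5: $B(\gamma_c)\subset L_c$.} We keep the same $\eta$, and first claim that
\begin{equation}\label{eq:noreturn}
(u(t),v(t))\ne0\qquad\text{for all }t\in(\tau,\tau+\varepsilon].
\end{equation}
Suppose that this fails at some $t$. Replacing $u$ and $v$ by $0$ on $[\tau-\varepsilon,t]$ gives a horizontal curve with the same endpoints. It is strictly shorter unless $u\equiv0$, so $u$ and $v$ vanish on this interval. Then $(x,w,b)$ is a minimizing geodesic of the Heisenberg structure with frame $\partial_w$, $\partial_x+w\partial_b$. By (R1) it is real-analytic. Hence $\eta=\gamma_c$ up to time $t$, which is impossible. This proves \eqref{eq:noreturn}.

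If $v\equiv0$ on $(\tau,\tau+\varepsilon]$, then $\dot v=\dot xu$ and \eqref{eq:noreturn} give $\dot x=0$ there. So $\eta$ continues as a straight segment in the variables $\mathbf u$, and has a corner at $\tau$. This contradicts (R2).

Therefore $\{t\mid v(t)\ne0\}$ has a component. Let $t_0\ge\tau$ be its left endpoint, so that $v(t_0)=0$. On this component \eqref{eq:cone} gives $v=\rho(1,\zeta(\xi))$, with $\rho\ne0$ and $\xi\in\Sigma$. The component of index $0$ of the equation $v_1u=Q_2(v)$ reads $ru_0=\Lambda\rho$. Hence $r\ne0$, that is, $\xi\ne0$ and $r>0$. From $F_0=0$ and $\dot v=\dot xu$ we obtain
\[
y_1=x,\qquad y_2=c,\qquad\dot\rho=\Lambda\rho\,\frac{\dot x}{r},\qquad\dot\xi=-\frac{\dot x}{r}\,\widetilde V(\xi).
\]
Let $s(t)$ be a primitive of $-\dot x/r$. Then $\rho=\bar\rho\,e^{-\Lambda s}$ and $\xi=e^{s\widetilde V}\bar\xi$ for some $\bar\rho\neq0$ and $\bar\xi\neq0$. As $t\downarrow t_0$ we have $\rho\to0$, so $s\to+\infty$ and
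\[
|u|\le C|\rho|/r\le Ce^{(\lambda-\Lambda)s}\to0 .
\]
By \eqref{eq:noreturn}, $t_0=\tau$. Along the orbit of $\bar\xi$, the decreasing function $y_1$ thus tends to $x(\tau)=\tau$. Hence $\tau\in L_c$.
\end{proof}

\section{Geodesics with prescribed branching}\label{s:prescribed}

It remains to find one vector field $V$ for which the sets $L_c$ exhaust the Suslin sets. We first represent such a set as the range of a semicontinuous function. Representations of this kind are classical, going back to Sierpi\'nski, and we include a proof.

\begin{lemma}\label{l:suslin}
For every Suslin set $B\subset(0,1)$ there is an upper semicontinuous function $D:[-1,1]\to[0,1]$ such that $D([-1,1])\cap(0,1)=B$.
\end{lemma}

\begin{proof}
If $B$ is empty take $D=0$. Otherwise let $f:\N^\N\to B$ be continuous and onto. For a finite sequence $s$ of length $|s|\ge0$, let $m_s$ be the supremum of $f$ over the sequences extending $s$. Choose $t_s$ in $(B\cup\{1\})\cap[m_s,1]$, within $2^{-|s|}$ of the infimum of this set. By induction on the length, we can require that $t_{s'}\le t_s$ when $s'$ extends $s$.

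Let $s$ run through the initial segments of $\nu\in\N^\N$. Then $m_s\downarrow f(\nu)$, and we claim that $t_s\downarrow f(\nu)$ as well. This is clear if $B$ accumulates at $f(\nu)$ from the right. If it does not, then $m_s=f(\nu)\in B$ for long $s$, and the claim follows again.

Identify $\{0,1\}^\N$ with a Cantor subset of $[-1,1]$. For $\sigma$ in this set, let $D(\sigma)$ be the infimum of $t_s$ over all $s=(s_1,\dots,s_j)$, $j\ge0$, such that $\sigma$ begins with the word $0^{s_1}1\cdots0^{s_j}1$. The strict sublevel sets of $D$ are unions of cylinders, so $D$ is upper semicontinuous. The sequences with infinitely many ones give all the values $f(\nu)$, and the others give values $t_s\in B\cup\{1\}$. Finally, extend $D$ by zero.
\end{proof}

Next, we store a sequence in a real number. Write $\ee(y)=\exp(2\pi iy)$.

\begin{lemma}\label{l:code}
For every sequence $(d_n)_{n\ge1}$ in $[-1,1]$ there is $c\in\R$ such that, for each dyadic rational $A$,
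\[
\ee\big(cA2^{n^2}\big)=\exp(iAd_n/n)+O(2^{-n})\qquad\text{as }n\to\infty.
\]
\end{lemma}

We say that $c$ \emph{codes} the sequence.

\begin{proof}
Choose inductively $b_n\in[0,2^{n-n^2})$ with $(b_1+\dots+b_n)2^{n^2}\in d_n/(2\pi n)+2^n\Z$, and let $c=\sum b_n$. It suffices to note that $2^{n^2}\sum_{m>n}b_m\le2^{1-n}$, and that $2^nA\in\Z$ for large $n$.
\end{proof}

For $2^l\le n<2^{l+1}$ put $\sigma_n=2^{1-l}n-3$. In each such block of indices, $\sigma_n$ crosses $[-1,1)$ with step $2^{1-l}$. Fix once and for all a number $c_3$ coding the constant sequence $1$, and a number $c_4$ coding $(\sigma_n)$.

Our system has five real variables $x,c,\theta,t,E$ and six complex variables $\omega_0,\dots,\omega_5$. All of them except $x$ obey the polynomial equations
\begin{equation}\label{eq:driver}
c'=\theta'=0,\qquad t'=1,\qquad E'=(2\log2)\,tE,\qquad\omega_j'=2\pi i\,f_j'\,\omega_j,
\end{equation}
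where
\[
(f_0,\dots,f_5)=\big(t,\ \tfrac12(t^2+t),\ E,\ c_3E,\ c_4E,\ cE\big).
\]
To write the last equation, set
\[
\sigma=\frac{2\theta}{1+\theta^2}\in[-1,1],\qquad q_j=t\operatorname{Im}\omega_j,\qquad\Omega=1+t^2+E^2,
\]
and
\begin{gather*}
\Gamma=\frac{\Omega^{15}}{1+\Omega^{30}|\omega_0-1|^2},\qquad k=\frac1{1+t^4(q_4-\sigma)^4},\\
J=\sum_{j=1}^5|\omega_j-1|^4+\Omega\,|\omega_2-1|^2+(q_3-1)^2 .
\end{gather*}
The variable $x$ obeys
\begin{equation}\label{eq:x}
-x'=\frac1{1+t^4}+\sum_{j=0}^5\big(|\omega_j|^2-1\big)^2+\Gamma J+\Gamma k\,(x-q_5)^2 .
\end{equation}
Equations \eqref{eq:driver} and \eqref{eq:x} define a rational vector field $V$ on $\R^{17}$. It has nowhere vanishing denominators, and satisfies \eqref{eq:V} with $y_1=x$ and $y_2=c$.

The roles of the terms are as follows. The factor $\Gamma$ samples the other functions once per unit of time. The term $\Gamma J$ sends $x$ to $-\infty$ unless the constants of integration in \eqref{eq:driver} are the intended ones. The last term compares $x$ with the number $q_5$ read from $c$, at those samples for which $\sigma_n$ is close to $\sigma$.

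We use $t$ as the time variable. Consider a solution of \eqref{eq:driver} with $|\omega_j|=1$ for all $j$. It has the form
\begin{equation}\label{eq:solution}
E=A2^{t^2},\qquad\omega_j=\ee(f_j+a_j),\qquad A\in\R,\quad a_j\in[0,1).
\end{equation}
Put $t_n=n-a_0$, $\Omega_n=\Omega(t_n)$, and
\[
H_n=[t_n-\tfrac12,t_n+\tfrac12),\qquad I_n=\{t\mid|t-t_n|\le\Omega_n^{-5}\},\qquad m_n=\int_{I_n}\Gamma\,dt .
\]
From now on, constants may depend on the solution but not on $n$.

\begin{lemma}\label{l:sampling}
For large $n$ we have $1/C\le m_n\le C$. Let $f$ be one of the functions $1$, $q_4$, $q_5$, $J$, or $k(q_5-d)^2$ with a constant $d\in[0,1]$. Then, uniformly in $d$,
\[
f=f(t_n)+O(n^{-4})\ \text{ on }I_n,\qquad\int_{H_n}\Gamma f\,dt=m_nf(t_n)+O(n^{-4}).
\]
\end{lemma}

\begin{proof}
We have $|\Omega'|\le C|t|\Omega$, $|\omega_j'|\le C\Omega$, $|q_j|\le\Omega^{1/2}$, $|q_j'|\le C\Omega^{3/2}$ and $|k'|\le C\Omega^2$. Hence $|f|+|f'|\le C\Omega^3$. Moreover $\Omega$ is comparable to $\Omega_n$ when $|t-t_n|\le1/n$, and $|\omega_0-1|$ is comparable to $|t-t_n|$ on $H_n$.

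It follows that $m_n$ is comparable to $\int_{|y|\le\Omega_n^{10}}(1+y^2)^{-1}dy$, and that $|f-f(t_n)|\le C\Omega_n^{-2}\le Cn^{-4}$ on $I_n$. On $H_n\setminus I_n$ we have $|t-t_n|\ge\Omega(t)^{-5}/C$, whether or not $|t-t_n|\le1/n$. There $\Gamma\le C\Omega^{-5}$, and so $\Gamma|f|\le C\Omega^{-2}\le Cn^{-4}$.
\end{proof}

\begin{proposition}\label{p:universal}
For every Suslin set $B\subset(0,1)$ there is $c\in\R$ such that the vector field \eqref{eq:driver}--\eqref{eq:x} has $L_c^1=L_c=B$.
\end{proposition}

\begin{proof}
Let $D$ be given by Lemma~\ref{l:suslin}. The functions
\[
D_l(\sigma)=\max_{|\sigma'|\le1}\big(D(\sigma')-l\,|\sigma-\sigma'|\big),\qquad l\ge0,
\]
are $l$-Lipschitz, take values in $[0,1]$, and decrease pointwise to $D$. Let $c$ code the sequence
\[
d_n=D_l(\sigma_n),\qquad2^l\le n<2^{l+1}.
\]

\smallskip
\emph{Step 1: a finite limit determines the constants of integration.} Consider a maximal solution with this value of $c$, along which $x$ decreases to a finite limit $\tau$. Since the solutions of \eqref{eq:driver} are global, it is defined for all large $t$, and the right-hand side of \eqref{eq:x} is integrable at $+\infty$. The moduli $|\omega_j|$ are constant, so they equal $1$ and \eqref{eq:solution} holds. Lemma~\ref{l:sampling} then gives $J(t_n)\to0$.

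First, $\omega_1(t_n)\to1$, while $\omega_1(t_{n+1})/\omega_1(t_n)=\ee(t_n+1)=\ee(-a_0)$. Thus $a_0=0$ and $t_n=n$.

Next we show that $A$ is a dyadic rational. We may assume $A\ne0$. The term $\Omega|\omega_2-1|^2$ of $J$ gives
\[
A2^{n^2}+a_2\equiv\varepsilon_n\pmod1,\qquad\varepsilon_n=O(2^{-n^2}).
\]
Eliminating $A$ between two consecutive relations, we get
\begin{equation}\label{eq:phase}
(2^{2n+1}-1)\,a_2\equiv2^{2n+1}\varepsilon_n-\varepsilon_{n+1}\pmod1,
\end{equation}
and the right-hand side tends to zero. As $(2^{2n+3}-1)-4(2^{2n+1}-1)=3$, it follows that $3a_2\in\Z$. As $2^{2n+1}-1\equiv1\pmod3$, it follows in turn that $a_2=0$. Now \eqref{eq:phase} says that $\varepsilon_{n+1}=2^{2n+1}\varepsilon_n$ for large $n$. Since $\varepsilon_n\to0$, this forces $\varepsilon_n=0$ for large $n$. So $A$ is a dyadic rational.

For $j=3,4,5$, Lemma~\ref{l:code} gives $\omega_j(n)\to\ee(a_j)$, and hence $a_j=0$. The same lemma then gives $q_3(n)\to A$, and hence $A=1$. Consequently
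\begin{equation}\label{eq:read}
q_3(n)=1+O(n^{-2}),\qquad q_4(n)=\sigma_n+O(n^{-2}),\qquad q_5(n)=d_n+O(n^{-2}).
\end{equation}

\smallskip
\emph{Step 2: a finite limit equals $D(\sigma)$.} For each $l$ choose $n\in[2^l,2^{l+1})$ with $|\sigma_n-\sigma|\le2^{1-l}\le4/n$. By \eqref{eq:read} and Lemma~\ref{l:sampling}, on $I_n$ we have $k\ge1/C$ and $q_5=D_l(\sigma)+O(l2^{-l})$. Therefore, as $l\to\infty$,
\[
\int_{I_n}|x'|\,dt\ge C^{-1}\big(\tau-D(\sigma)\big)^2-o(1).
\]
The left-hand side tends to zero, so $\tau=D(\sigma)$. This proves $L_c\subset B$.

\smallskip
\emph{Step 3: every point of $B$ is a limit.} Let $\tau\in B$, and choose $\theta$ with $D(\sigma)=\tau$. Take the solution \eqref{eq:solution} with $A=1$ and all $a_j=0$. Then \eqref{eq:read} holds, $\omega_1(n)=\omega_2(n)=1$, and $\omega_j(n)=1+O(1/n)$ for $j\ge3$. Hence $J(n)=O(n^{-4})$. We will find a solution of \eqref{eq:x} which is bounded below.

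Let $d(t)=D_l(\sigma)$ for $t\in H_n$ and $2^l\le n<2^{l+1}$. This is a right-continuous nonincreasing step function. Since $k\le1$, every solution of \eqref{eq:x} satisfies
\begin{equation}\label{eq:riccati}
-x'\le2\Gamma\,(x-d)^2+\mathcal E,\qquad\mathcal E=\frac1{1+t^4}+\Gamma J+2\Gamma k\,(q_5-d)^2>0 .
\end{equation}
By Lemma~\ref{l:sampling}, \eqref{eq:read} and the Lipschitz bound on $D_l$,
\[
\int_{H_n}\mathcal E\,dt\le\frac C{n^4}+\frac{C\,l^2(\sigma_n-\sigma)^2}{1+n^4(\sigma_n-\sigma)^4},\qquad2^l\le n<2^{l+1}.
\]
Within a block, the numbers $2^l(\sigma_n-\sigma)$ form an arithmetic progression of step $2$. The sum of these bounds over the block is therefore $O(l^24^{-l})$. Since also $\int_{H_n}\Gamma\le C$, the function
\[
b(t)=2\int_t^\infty\big(s^{-3}\Gamma(s)+\mathcal E(s)\big)\,ds
\]
is $O(t^{-2}\log^2t)$. Fix a large $T$ such that $b(t)^2\le t^{-3}$ for $t\ge T$, and take a solution of \eqref{eq:x} with $x(T)>d(T)+b(T)$.

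We claim that $x-d-b$ remains positive for $t\ge T$. Its only jumps are upwards. So at a first time where it is not positive, it vanishes and $d$ is locally constant. By \eqref{eq:riccati}, its derivative at that time is at least
\[
-2\Gamma b^2-\mathcal E+2\Gamma t^{-3}+2\mathcal E>0,
\]
which is impossible. Thus $x$ stays positive, and it has a finite limit. By Step~2 this limit is $D(\sigma)=\tau$.

Finally, follow this solution backwards. Either $x$ tends to $+\infty$ in finite time, or the solution is defined on $\R$ and the total variation of $x$ is at least $\int_\R(1+t^4)^{-1}dt>1$. In both cases $x$ takes the value $1$. Hence $B\subset L_c^1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}\textup{(ii)}]
Apply Theorem~\ref{t:realization} to the vector field \eqref{eq:driver}--\eqref{eq:x}, which does not depend on $B$. For the value of $c$ given by Proposition~\ref{p:universal}, we obtain
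\[
B=L_c^1\subset\Bmin(\gamma_c)\subset B(\gamma_c)\subset L_c=B.\qedhere
\]
\end{proof}

\begin{thebibliography}{CJM$^+$25}

\bibitem[ABB19]{ABB}
A.~Agrachev, D.~Barilari, and U.~Boscain, \emph{A comprehensive introduction to sub-Riemannian geometry}, Cambridge Studies in Advanced Mathematics, Cambridge University Press, 2019.

\bibitem[Bos86]{Bos}
M.~Boshernitzan, \emph{Universal formulae and universal differential equations}, Ann. of Math. (2) \textbf{124} (1986), 273--291.

\bibitem[BP17]{BP}
O.~Bournez and A.~Pouly, \emph{A universal ordinary differential equation}, arXiv:1702.08328, 2017.

\bibitem[CLN26]{CLN}
N.~Cavallucci, E.~Le~Donne, and S.~Nicolussi~Golo, \emph{Carnot geodesics with arbitrarily small H\"older exponents}, arXiv:2612.24841, 2026.

\bibitem[CJM$^+$25]{CJM}
Y.~Chitour, F.~Jean, R.~Monti, L.~Rifford, L.~Sacchelli, M.~Sigalotti, and A.~Socionovo, \emph{Not all sub-Riemannian minimizing geodesics are smooth}, preprint, 2025.

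\bibitem[HL16]{HL}
E.~Hakavuori and E.~Le~Donne, \emph{Non-minimality of corners in subriemannian geometry}, Invent. Math. \textbf{206} (2016), no.~3, 693--704.

\bibitem[Kec95]{Kec}
A.~S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics, vol.~156, Springer, 1995.

\bibitem[LS95]{LS}
W.~Liu and H.~J. Sussmann, \emph{Shortest paths for sub-Riemannian metrics on rank-two distributions}, Mem. Amer. Math. Soc. \textbf{118} (1995), no.~564.

\bibitem[MR20]{MR}
T.~Mietton and L.~Rizzi, \emph{Branching geodesics in sub-Riemannian geometry}, Geom. Funct. Anal. \textbf{30} (2020), 1139--1151; arXiv:2002.12293.

\bibitem[RST26]{RST}
L.~Rizzi, M.~Sigalotti, and N.~Tedesco, \emph{Branching of regular abnormal geodesics in sub-Riemannian manifolds of rank two}, arXiv:2607.29315, 2026.

\bibitem[RSS26]{RSS}
T.~Rossi, A.~J.~A. Schiavoni~Piazza, and A.~Socionovo, \emph{Interior singularity and branching of geodesics in real-analytic sub-Riemannian manifolds}, arXiv:2603.23068, 2026.

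\end{thebibliography}

\end{document}
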